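\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\pp}{\mathfrak p}
\newcommand{\qq}{\mathfrak q}
\newcommand{\fa}{\mathfrak a}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\height}{height}
\DeclareMathOperator{\Tor}{Tor}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Problem}[Theorem]{Problem}
\newtheorem{Question}[Theorem]{Question}

\begin{document}
\title{Cohen-Macaulay powers of binomial edge ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $k\geq 2$ and over every field, we classify all graphs for which the $k$th ordinary or symbolic power of the binomial edge ideal is Cohen-Macaulay, or satisfies Serre's condition $(S_r)$ for a given $r\geq2$. This solves two problems of Ene, Rinaldo and Terai.
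\end{abstract}

\subjclass[2020]{13H10, 13C15, 13F65, 05E40}
\keywords{Binomial edge ideals, symbolic powers, Cohen-Macaulay rings, Serre's conditions, conormal module}

\maketitle

\section*{Introduction}

By a theorem of Cowsik and Nori \cite{CN}, a radical homogeneous ideal in a polynomial ring is a complete intersection if all its powers are Cohen-Macaulay. The theorem gives no information about a single power, or about symbolic powers. For squarefree monomial ideals, these questions led to a well-known series of results. All symbolic powers of a Stanley-Reisner ideal are Cohen-Macaulay exactly when the complex is a matroid \cite{MT,Va}. Both for ordinary and for symbolic powers, it suffices to test one exponent $k\geq3$; see \cite{RTY} for edge ideals and \cite{TT} in general. The exponent $2$ is exceptional, and for edge ideals it is treated in \cite{HMT}.
\medskip

In this paper we settle the corresponding questions for the binomial edge ideals of \cite{HHHKR,Oh}. Fix a field $K$ and put $S=K[x_1,\ldots,x_n,y_1,\ldots,y_n]$. To a simple graph $G$ on $[n]$ one attaches the ideal
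\[
J_G=(f_{ij}:\{i,j\}\in E(G)),\qquad f_{ij}=x_iy_j-x_jy_i.
\]
Ene, Rinaldo and Terai \cite{ERT} posed the problem of finding all graphs $G$ such that $J_G^k$ is Cohen-Macaulay for some $k\geq2$. They solved it for closed graphs and for connected block graphs, and they expected the general case to be very difficult. They also found by computer that $J_G^{(2)}$ is Cohen-Macaulay when $G$ is the net, that is, a triangle with a pendant edge at each vertex. This led them to ask for all block graphs with the same property \cite[Problem 5.5]{ERT}. Subsequent papers, such as \cite{JBR,NS}, compare ordinary with symbolic powers. As far as we know, both problems have remained open.

We solve both of them for arbitrary graphs. Call a block of $G$ \emph{large} if it has at least three vertices. We prove the following.
\begin{itemize}
\item For any fixed $k\geq2$, the ideal $J_G^k$ is Cohen-Macaulay if and only if $G$ is a disjoint union of paths. The same holds for $J_G^{(k)}$ when $k\geq3$ (Corollary~\ref{cor:main}).
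\item The ideal $J_G^{(2)}$ is Cohen-Macaulay if and only if $G$ is a claw-free block graph whose large blocks consist of cut vertices (Corollary~\ref{cor:second}).
\end{itemize}
Thus the net belongs to an infinite family, namely the line graphs of the forests in which no leaf is adjacent to a vertex of degree at least $3$. More generally, Theorems~\ref{thm:second} and~\ref{thm:main} decide Serre's condition $(S_r)$ for $S/J_G^k$ and for $S/J_G^{(k)}$, for all graphs and all $k,r\geq2$. The answers do not depend on $K$. For these rings, $(S_4)$ implies the Cohen-Macaulay property, while $(S_3)$ does not.
\medskip

In Section~\ref{S:Local}, we reduce the problems to block graphs. After the variables $x_v$ outside a minimal separator are inverted, $J_G$ becomes the sum of an ideal of coordinates and the monomial edge ideal of a bipartite graph. A closely related localization appears in the work of Amalore Nambi and Selvaraja \cite[Theorem 1.5]{NS}. There, each deleted vertex is adjacent to just one remaining component, and the differences of the slopes $y_v/x_v$ of distinct components are units. We keep some of these differences as variables, and they produce the failure of $(S_2)$.

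Section~\ref{S:Second} contains the main computation. For a claw-free block graph with $c$ components and at least one edge, we obtain
\[
\depth\frac{S}{J_G^{(2)}}=n+c-\max_B\big(|B|-\max\{\gamma(B),2\}\big),
\]
where $B$ runs through the blocks and $\gamma(B)$ is the number of cut vertices in $B$. In fact, Theorem~\ref{thm:depth} gives the depth at every prime ideal. For the proof we split $J_G/J_G^{(2)}$ into one summand for each block, and we relate each summand to Koszul homology by means of two exact sequences on the cone over $\mathbb P^1\times\mathbb P^{|B|-1}$.

In Section~\ref{S:Powers}, we treat the remaining powers, and Section~\ref{S:Open} lists two questions.

\section{Preliminaries}
\label{S:Prelim}

All graphs are finite and simple. We write $R=S/J_G$, and $\mm_W=(x_v,y_v:v\in W)$ for $W\subset[n]$. Let $c(W)$ be the number of connected components of $G-W$, and let $c=c(\emptyset)$. Let $P_W(G)$ be the ideal generated by $\mm_W$ and by all $f_{ij}$ with $i$ and $j$ in the same component of $G-W$.

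\begin{Theorem}\cite{HHHKR}\label{thm:primes}
Each $P_W(G)$ is a prime ideal containing $J_G$, and $\dim S/P_W(G)=n-|W|+c(W)$. The ideal $J_G$ is radical. Its minimal primes are the $P_W(G)$ such that every vertex of $W$ is adjacent to at least two components of $G-W$.
\end{Theorem}

A \emph{block} of $G$ is a maximal connected subgraph with at least one edge and no cut vertex of its own. We identify it with its vertex set $B$, and we denote by $\gamma(B)$ the number of cut vertices of $G$ which lie in $B$. The graph $G$ is a \emph{claw-free block graph} if all blocks are cliques and no vertex lies in three blocks. These are precisely the line graphs of forests. The class is closed under deleting vertices, and under deleting all the edges of a block.

\begin{Theorem}\cite[Theorem 1.1]{EHH}\label{thm:EHH}
If $G$ is a claw-free block graph, then $R$ is Cohen-Macaulay of dimension $n+c$.
\end{Theorem}

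For a clique $B$ with $|B|\geq 2$, put $S_B=K[x_v,y_v:v\in B]$, and let $J_B\subset S_B$ be its binomial edge ideal. It is prime of height $|B|-1$. If $x_v$ or $y_v$ is inverted for some $v\in B$, then $J_B$ is generated by the regular sequence $f_{vw}$, $w\in B\setminus\{v\}$. By \cite[Lemma 2.2]{ERT}, which extends \cite[Theorem 4.4]{Hu},
\begin{equation}\label{eq:Huneke}
\depth S_B/J_B^k=3\quad\text{for all }k\geq2.
\end{equation}

A \emph{chain of cliques} is a graph which can be labeled so that its maximal cliques are intervals $[a_1,a_2],[a_2,a_3],\ldots,[a_l,a_{l+1}]$. A disjoint union $G$ of chains of cliques is a closed graph. Hence, by \cite{EH} (see also \cite[Section 1]{ERT}), for such a labeling and the lexicographic order we have
\begin{equation}\label{eq:closed}
J_G^k=J_G^{(k)}\quad\text{and}\quad \operatorname{in}_<(J_G^k)=(x_iy_j: i<j,\ \{i,j\}\in E(G))^k.
\end{equation}
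Here, as usual, $I^{(k)}$ is the intersection of the primary components of $I^k$ at the minimal primes of $I$. Its formation commutes with localization.

A Noetherian ring $A$ satisfies $(S_r)$ if $\depth A_\qq\geq\min\{r,\dim A_\qq\}$ for all primes $\qq$. An ideal $I\subset S$ is called Cohen-Macaulay if $S/I$ is. We use the Depth Lemma in the following form. If $0\to X\to Y\to Z\to0$ is an exact sequence of nonzero finitely generated modules over a local ring, then
\begin{itemize}
\item[(D1)] $\depth Z<\depth Y$ implies $\depth X=\depth Z+1$;
\item[(D2)] $\depth X\leq\depth Z$ implies $\depth Y=\depth X$.
\end{itemize}
We also need the transfer of perfection.

\begin{Theorem}\cite[Theorem 3.5]{BV}\label{thm:perfect}
Let $T\to A$ be a homomorphism of Noetherian rings, and let $X$ be a perfect $T$-module of grade $g$. If $X\otimes_TA$ is nonzero and has grade at least $g$, then it is a perfect $A$-module of grade $g$, and $\Tor_i^T(X,A)=0$ for $i>0$.
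\end{Theorem}

\section{Localizations of symbolic powers}
\label{S:Local}

The goal of this section is the following theorem.

\begin{Theorem}\label{thm:obstruction}
Let $G$ be a graph.
\begin{itemize}
\item[\emph{(a)}] If $G$ is not a claw-free block graph, then $S/J_G^{(k)}$ fails $(S_2)$ for every $k\geq2$.
\item[\emph{(b)}] If $G$ is a claw-free block graph and has a large block $B$ with $\gamma(B)=|B|$, then $S/J_G^{(k)}$ fails $(S_2)$ for every $k\geq3$. Moreover, $J_G^2\neq J_G^{(2)}$.
\end{itemize}
\end{Theorem}

The last assertion is also contained in \cite[Theorem 4.1]{ERT}. We prepare the proof with three lemmas.

\begin{Lemma}\label{lm:variables}
Let $\Lambda$ be a Noetherian ring and $I\subset\Lambda$ a radical ideal. Let $T=\Lambda[z_1,\ldots,z_N]$ with $N\geq1$, and let $J=IT+(z)$. Let $\pp\supset I$ be a prime of $\Lambda$ and $\qq=\pp T+(z)$. Then
\[
\depth(T/J^{(k)})_\qq=\min_{1\leq j\leq k}\depth(\Lambda/I^{(j)})_\pp .
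\]
Moreover, $J^k\cap\Lambda=I^k$ and $J^{(k)}\cap\Lambda=I^{(k)}$.
\end{Lemma}

\begin{proof}
As a $\Lambda$-module, $T/J^k=\bigoplus_{|\alpha|<k}(\Lambda/I^{k-|\alpha|})z^\alpha$. The $z_i$ are nilpotent in this ring, so localizing it at a prime is the same as localizing it at the contraction of that prime to $\Lambda$. Passing to the image in the product of the localizations at the minimal primes, we get
\[
T/J^{(k)}=\bigoplus_{|\alpha|<k}(\Lambda/I^{(k-|\alpha|)})z^\alpha .
\]
The assertions follow, since the depth of a local ring finite over $\Lambda_\pp$ may be computed over $\Lambda_\pp$.
\end{proof}

\begin{Corollary}\label{cor:monotone}
Let $\qq\supset J_G$ be a prime such that $x_v\notin\qq$ for some non-isolated vertex $v$. Then $\depth(S/J_G^{(k)})_\qq$ is a non-increasing function of $k$.
\end{Corollary}

\begin{proof}
Let $w$ be a neighbor of $v$ and $z=y_w-x_wy_v/x_v$. Then $S[x_v^{-1}]=\Lambda[z]$, where $\Lambda$ is generated by $x_v^{-1}$ and the variables other than $y_w$. The extension of $J_G$ is radical and contains $z$, so Lemma~\ref{lm:variables} applies.
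\end{proof}

Let $W\subset[n]$ be a nonempty set such that each of its vertices has a neighbor outside $W$. Let $C_1,\ldots,C_l$ be the components of $G-W$. For $v\in C_p$ put $\rho(v)=p$. For $w\in W$ choose $\rho(w)$ such that $w$ is adjacent to $C_{\rho(w)}$. Pick a vertex $v_p\in C_p$ for each $p$, and set
\[
t_p=y_{v_p}/x_{v_p},\qquad z_v=y_v-t_{\rho(v)}x_v\quad(v\in[n]).
\]
Then $z_{v_p}=0$, and $T=S[x_v^{-1}:v\notin W]$ is the polynomial ring in the other $n-l\geq1$ elements $z_v$ over
\[
\Lambda=K[x_v^{\pm1}:v\notin W][x_w:w\in W][t_1,\ldots,t_l].
\]

\begin{Lemma}\label{lm:chart}
We have $J_GT=IT+(z)$, where $I\subset\Lambda$ is the radical ideal
\[
I=\big(x_ux_v(t_{\rho(v)}-t_{\rho(u)}):\{u,v\}\in E(G)\big).
\]
\end{Lemma}

\begin{proof}
For all $u,v$ we have $f_{uv}=x_ux_v(t_{\rho(v)}-t_{\rho(u)})+x_uz_v-x_vz_u$. Suppose that $\{u,v\}$ is an edge with $u\notin W$ and $\rho(u)=\rho(v)$. Then $z_u\in J_GT$ implies $z_v\in J_GT$. Starting from the vertices $v_p$, we find that all $z_v$ lie in $J_GT$. The formula for $f_{uv}$ now gives the equality, and $I=J_GT\cap\Lambda$ is radical.
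\end{proof}

The next lemma is a form of the connectedness argument used for monomial ideals in \cite{MT,TT}.

\begin{Lemma}\label{lm:monomial}
Let $E$ be a polynomial ring over a field $L$, with graded maximal ideal $\nn$. Let $I$ be a monomial ideal and $f$ a monomial. Suppose that $I:f=P\cap Q$, where $P,Q\neq\nn$ are generated by variables and $P+Q=\nn$. Then $\depth(E/I)_\nn\leq1$.
\end{Lemma}

\begin{proof}
We use the fine grading. The exact sequence
\[
0\to E/(P\cap Q)\to E/P\oplus E/Q\to L\to0
\]
shows that $H^1_\nn(E/(I:f))_0\neq0$. Let $a$ be the multidegree of $f$. Multiplication by $f$ embeds $(E/(I:f))(-a)$ in $E/I$, and the cokernel $E/(I,f)$ vanishes in degree $a$. Hence $H^1_\nn(E/(I:f))_0$ embeds in $H^1_\nn(E/I)_a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:obstruction}]
(a) If some block is not a clique, choose two non-adjacent vertices in it, and let $W$ be an inclusion-minimal set separating them. Then $|W|\geq2$. If all blocks are cliques, let $W$ consist of one vertex which lies in three blocks. This vertex is adjacent to at least three components of $G-W$. In both cases there are two components $C_1,C_2$ of $G-W$ such that every vertex of $W$ is adjacent to both.

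Apply Lemma~\ref{lm:chart} with $\rho(w)=1$ for all $w\in W$. In the coordinates $t_1$ and $d_p=t_p-t_1$, $p\geq2$, we get
\[
I=(x_wd_p: w\in W,\ p\geq2,\ w\text{ is adjacent to }C_p).
\]
Choose $v\in W$ adjacent to as many components as possible. Let $D$ be the set of those $d_p$, $p\geq2$, for which $v$ is adjacent to $C_p$, and let $\pp=(x_w:w\in W)+(D)$. Then $\Lambda_\pp=E_\nn$, where $E$ is the polynomial ring in the generators of $\pp$ over the field of rational functions in the other coordinates. The ideal $I\Lambda_\pp$ is the extension of the squarefree monomial ideal $I'\subset E$ obtained by setting $d_p=1$ for $d_p\notin D$.

The only minimal prime of $I'$ which does not contain $d_2$ is
\[
P=(x_w:w\in W),
\]
and the only one which does not contain $x_v$ is
\[
Q=(D)+(x_w:w\in W,\ x_w\in I').
\]
Since $I'^{(2)}$ is the intersection of the squares of the minimal primes, it follows that $I'^{(2)}:x_vd_2=P\cap Q$. Lemma~\ref{lm:monomial} gives $\depth(\Lambda/I^{(2)})_\pp\leq1$.

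On the other hand, $\dim(\Lambda/I)_\pp\geq2$. Indeed, $\dim E/P=|D|$. If $|D|=1$, then every vertex of $W$ is adjacent to exactly two components, so $Q=(d_2)$ and $\dim E/Q=|W|\geq2$. By Lemma~\ref{lm:variables}, for each $k\geq2$ the ring $S/J_G^{(k)}$ has a localization of dimension at least $2$ and depth at most $1$.

(b) Let $B=[m]$ and take $W=B$. Each $i\in B$ is adjacent to exactly one component $C_i$ of $G-B$. These components are distinct because $B$ is a block. Thus $I=(x_ix_j(t_i-t_j):1\leq i<j\leq m)$. Put $d=t_1-t_2$ and $\pp=(x_1,\ldots,x_m,d)$, and define $E$ as before. The other differences $t_i-t_j$ are units in $\Lambda_\pp$, so $I\Lambda_\pp$ is the extension of
\[
I'=(x_1x_2d)+(x_ix_j:1\leq i<j\leq m,\ j\geq3).
\]
The minimal primes of $I'$ are $P_i=(x_j:j\in B,\ j\neq i)$ for $i\in B$, and $Q=(d,x_3,\ldots,x_m)$. All of them have dimension $2$. The monomial $f=x_1x_2x_3^2$ has order $2$ along $P_3$ and $Q$, and order at least $3$ along the others. Hence $I'^{(3)}:f=P_3\cap Q$. By Lemmas~\ref{lm:monomial} and~\ref{lm:variables}, condition $(S_2)$ fails for every $k\geq3$.

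Finally, $x_1x_2x_3d\in I'^{(2)}\setminus I'^2$. Therefore $I^2\neq I^{(2)}$, and $J_G^2\neq J_G^{(2)}$ by Lemma~\ref{lm:variables}.
\end{proof}

\section{The second symbolic power}
\label{S:Second}

For a block $B$ we set
\[
\delta(B)=|B|-\max\{\gamma(B),2\}.
\]
Then $\delta(B)\geq0$, and $\delta(B)>0$ exactly when $B$ is large and $\gamma(B)<|B|$. This section has two main results.

\begin{Theorem}\label{thm:depth}
Let $G$ be a claw-free block graph and $\qq\supset J_G$ a prime ideal. Then
\[
\depth(S/J_G^{(2)})_\qq=\dim R_\qq-\max\{\delta(B):B\text{ is a block and }\mm_B\subset\qq\},
\]
where the maximum of the empty set is $0$.
\end{Theorem}

\begin{Theorem}\label{thm:second}
Let $G$ be a graph and $r\geq2$. Then $S/J_G^{(2)}$ satisfies $(S_r)$ if and only if $G$ is a claw-free block graph and every large block $B$ has $\gamma(B)=|B|$ or $\gamma(B)\leq3-r$.
\end{Theorem}

In the next four lemmas, $G$ is a claw-free block graph. An $R$-module is called \emph{torsion-free} if all its associated primes are minimal primes of $R$. Put $M=J_G/J_G^{(2)}$, and let $M_B$ be the image of $J_BS$ in $M$. These modules are torsion-free, being submodules of $S/J_G^{(2)}$.

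\begin{Lemma}\label{lm:split}
We have $M=\bigoplus_BM_B$, where $B$ runs through the blocks. If $\qq\supset J_G$ is a prime with $\mm_B\not\subset\qq$, then $(M_B)_\qq$ is free of rank $|B|-1$ over $R_\qq$. No minimal prime of $J_G$ contains $\mm_B$.
\end{Lemma}

\begin{proof}
If $\mm_B\subset P_W(G)$, then $B\subset W$. For $v\in B$, the neighbors of $v$ outside $B$ form a clique, so $v$ is adjacent to at most one component of $G-W$. By Theorem~\ref{thm:primes}, $P_W(G)$ is not minimal.

If $\mm_B\not\subset\qq$, then $(M_B)_\qq$ is generated by $|B|-1$ elements. This applies to every minimal prime $P$. By Theorem~\ref{thm:EHH}, the $R_P$-vector space $M_P=PS_P/P^2S_P$ has dimension
\[
\height P=n-c=\sum_B(|B|-1).
\]
Hence $(M_B)_P$ has dimension $|B|-1$, and the surjection $\bigoplus_BM_B\to M$ is bijective at every minimal prime. Its source is torsion-free, so it is bijective. The same reasoning applies to the surjection $R_\qq^{|B|-1}\to(M_B)_\qq$.
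\end{proof}

Now fix a block $B=[m]$. We identify $R_B=S_B/J_B$ with the ring $K[x_1,\ldots,x_m,tx_1,\ldots,tx_m]$ by sending $y_i$ to $tx_i$. It has the $K$-basis $x^\alpha t^j$, $0\leq j\leq|\alpha|$. Let $\nn$ be its graded maximal ideal and let $\fa=(x_1,\ldots,x_m)R_B$. Then $\fa^i$ is spanned by the basis elements with $j\leq|\alpha|-i$. The following sequences come from the Euler sequences of $\mathbb P^{m-1}$ and $\mathbb P^1$.

\begin{Lemma}\label{lm:euler}
There are exact sequences of $R_B$-modules
\begin{gather}
J_B/J_B^2\to\fa^{\oplus m}\to\fa^2\to0,\label{eq:euler1}\\
0\to\fa^2\to\fa^{\oplus2}\to\nn\to0.\label{eq:euler2}
\end{gather}
Moreover, $R_B$ and $\fa$ are perfect $S_B$-modules of grade $m-1$, and $\fa$ is free of rank one at every prime of $R_B$ other than $\nn$.
\end{Lemma}

\begin{proof}
In \eqref{eq:euler1}, the maps are $f\mapsto(\partial f/\partial y_i)_i$ and $(a_i)_i\mapsto\sum a_ix_i$. The first one is well defined and $R_B$-linear by the Leibniz rule, and it sends $f_{ij}$ to the Koszul relation $x_ie_j-x_je_i$. The second one is surjective. Its kernel is spanned by vectors $t^h(g_1,\ldots,g_m)$, where the $g_i\in K[x_1,\ldots,x_m]$ are forms of the same degree $\geq h+1$ and $\sum g_ix_i=0$. Such a vector is a combination of Koszul relations with coefficients $t^hg$, where $\deg g\geq h$. These coefficients lie in $R_B$, which proves exactness.

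In \eqref{eq:euler2}, the maps are $b\mapsto(tb,-b)$ and $(a,b)\mapsto a+tb$. The monomial bases show that $\fa+t\fa=\nn$ and $\{b\in\fa:tb\in\fa\}=\fa^2$.

The rings $R_B$ and $R_B/\fa\cong K[y_1,\ldots,y_m]$ are Cohen-Macaulay of dimensions $m+1$ and $m$. Hence $\fa$ is a maximal Cohen-Macaulay $R_B$-module, and perfection follows. Finally, $x_i$ generates $\fa$ once $x_i$ or $y_i$ is inverted.
\end{proof}

Let $G'$ be the graph on $[n]$ obtained from $G$ by deleting the edges of $B$, and let $A=S/J_{G'}$. Since $G'$ is a claw-free block graph with $c+m-1$ components, $A$ is Cohen-Macaulay of dimension $\dim R+m-1$. In the rest of this section, unadorned tensor products are taken over $S_B$. We have $R=R_B\otimes A$, and $J_BA$ has grade $m-1$. The support of $\fa\otimes A$ is that of $R$. Therefore, by Theorem~\ref{thm:perfect}, $\fa\otimes A$ is a maximal Cohen-Macaulay $R$-module, and
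\begin{equation}\label{eq:tor}
\Tor_i^{S_B}(R_B,A)=\Tor_i^{S_B}(\fa,A)=0\quad\text{for }i>0.
\end{equation}
Let $H_i=\Tor_i^{S_B}(K,A)$. This is the Koszul homology of $A$ with respect to the $2m$ variables of $S_B$.

\begin{Lemma}\label{lm:sequences}
There are exact sequences of $R$-modules
\begin{gather}
0\to H_1\to\nn\otimes A\to R\to H_0\to0,\label{eq:s1}\\
0\to H_2\to\fa^2\otimes A\to(\fa\otimes A)^{\oplus2}\to\nn\otimes A\to0,\label{eq:s2}\\
0\to M_B\to(\fa\otimes A)^{\oplus m}\to\fa^2\otimes A\to0.\label{eq:s3}
\end{gather}
\end{Lemma}

\begin{proof}
Tensor $0\to\nn\to R_B\to K\to0$ with $A$. By \eqref{eq:tor}, we obtain \eqref{eq:s1} and an isomorphism $\Tor_1^{S_B}(\nn,A)\cong H_2$. Then \eqref{eq:euler2} and \eqref{eq:tor} give \eqref{eq:s2}.

Let $N=(J_B/J_B^2)\otimes A$, and let $M'$ be the kernel of the surjection $(\fa\otimes A)^{\oplus m}\to\fa^2\otimes A$. By \eqref{eq:euler1}, $M'$ is a quotient of $N$. It is torsion-free, since $\fa\otimes A$ is maximal Cohen-Macaulay. The module $M_B$ is also a torsion-free quotient of $N$.

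Let $P$ be a minimal prime of $R$. It does not contain $\mm_B$, so the vector space $N_P$ has dimension at most $m-1$. By Lemmas~\ref{lm:euler} and~\ref{lm:split}, both $M'_P$ and $(M_B)_P$ have dimension $m-1$. Hence the maps $N\to M'$ and $N\to M_B$ have the same kernel, namely the kernel of $N\to\prod_PN_P$. Thus $M_B\cong M'$.
\end{proof}

\begin{Lemma}\label{lm:koszul}
Let $\gamma=\gamma(B)$, and let $\qq\supset J_G+\mm_B$ be a prime. Then $H_i=0$ for $i>\gamma$. For $0\leq i\leq\gamma$, the module $(H_i)_\qq$ is nonzero and Cohen-Macaulay of dimension $\dim R_\qq-(m-\gamma+1)$.
\end{Lemma}

\begin{proof}
The vertices $v\in B$ lie in distinct components $G_v$ of $G'$. Let $A_v$ be the ring defined by the binomial edge ideal of $G_v$ in its own variables. Then $A$ is the tensor product over $K$ of the $A_v$ and of a Cohen-Macaulay ring which accounts for the other components.

If $v$ is not a cut vertex of $G$, then $A_v=K[x_v,y_v]$, and the Koszul homology $H_\bullet(x_v,y_v;A_v)$ is $K$, concentrated in degree $0$.

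Let $v$ be a cut vertex of $G$. It lies in exactly one block of $G_v$, so $G_v-v$ is connected and nonempty. By Theorem~\ref{thm:EHH}, $A_v/(x_v,y_v)$ is Cohen-Macaulay of dimension $\dim A_v-1$. Hence $H_2(x_v,y_v;A_v)=0$. Moreover, the ideal $(x_v,y_v)A_v$ is a maximal Cohen-Macaulay $A_v$-module, and so is the kernel $Z$ of $A_v^{\oplus 2}\to(x_v,y_v)A_v$. The exact sequence
\[
0\to A_v\to Z\to H_1(x_v,y_v;A_v)\to0
\]
shows that its last term has depth at least $\dim A_v-1$. It is therefore maximal Cohen-Macaulay over $A_v/(x_v,y_v)$.

By the K\"unneth formula, $H_i=0$ for $i>\gamma$, and every nonzero $H_i$ is a maximal Cohen-Macaulay module over the Cohen-Macaulay ring $H_0=A/\mm_BA$. The ideal $\mm_BA$ has height $\gamma+2(m-\gamma)=2m-\gamma$, so $\dim H_0=\dim R-(m-\gamma+1)$. The graded Cohen-Macaulay rings $A$, $R$ and $H_0$ are equidimensional. Hence these two formulas remain true after localization at $\qq$. Thus $\mm_BA_\qq$ has grade $2m-\gamma$, which gives $(H_\gamma)_\qq\neq0$. By the rigidity of the Koszul complex, $(H_i)_\qq\neq0$ for $0\leq i\leq\gamma$.
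\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:depth}]
We may assume that $G$ has an edge. We localize all modules at $\qq$ and put $d=\dim R_\qq$. Let $B$ be a block with $\mm_B\subset\qq$, and keep the notation above. We claim that $\depth M_B=d-\delta(B)$.

Put $e=d-(m-\gamma+1)$, so that $e<d$. By Lemma~\ref{lm:koszul}, $\depth H_i=e$ for $i\leq\gamma$, and $H_i=0$ for $i>\gamma$. By (D1), the kernel of $R\to H_0$ has depth $e+1$. Then \eqref{eq:s1} and (D2) give
\[
\depth(\nn\otimes A)=\begin{cases}e&\text{if }\gamma\geq1,\\ e+1&\text{if }\gamma=0.\end{cases}
\]
This number is less than $d$, because $e+1=d-m$ when $\gamma=0$. Since $\fa\otimes A$ has depth $d$, the kernel of $(\fa\otimes A)^{\oplus2}\to\nn\otimes A$ has depth $e+1$ if $\gamma\geq1$, and $e+2$ if $\gamma=0$. Now \eqref{eq:s2} and (D2) give
\[
\depth(\fa^2\otimes A)=\begin{cases}e&\text{if }\gamma\geq2,\\ e+1&\text{if }\gamma=1,\\ e+2&\text{if }\gamma=0.\end{cases}
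\]
In each case this equals $d-\delta(B)-1$, which is less than $d$. The claim follows from \eqref{eq:s3} and (D1).

By Lemma~\ref{lm:split}, the other summands of $M$ are free. Hence $\depth M$ is the number in the statement. It remains to apply (D2) to the exact sequence $0\to M\to S/J_G^{(2)}\to R\to0$.
\end{proof}

For a block $B$ of a claw-free block graph, put $\qq_B=P_B(G)$. We have $c(B)=c-1+\gamma(B)$, and $B$ is the only block $B'$ with $\mm_{B'}\subset\qq_B$. So Theorems~\ref{thm:primes}, \ref{thm:EHH} and~\ref{thm:depth} yield
\begin{equation}\label{eq:qB}
\dim R_{\qq_B}=|B|-\gamma(B)+1,\qquad \depth(S/J_G^{(2)})_{\qq_B}=\max\{3-\gamma(B),1\}.
\end{equation}
These two numbers differ by $\delta(B)$.

\begin{proof}[Proof of Theorem~\ref{thm:second}]
Assume that $(S_r)$ holds. By Theorem~\ref{thm:obstruction}(a), $G$ is a claw-free block graph. Let $B$ be a large block with $\gamma(B)<|B|$. Then $\delta(B)>0$, so \eqref{eq:qB} forces $\max\{3-\gamma(B),1\}\geq r$. As $r\geq2$, this means that $\gamma(B)\leq3-r$.

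Conversely, let $G$ be as in the statement, and suppose that $(S/J_G^{(2)})_\qq$ is not Cohen-Macaulay. By Theorem~\ref{thm:depth}, its depth is $\dim R_\qq-\delta(B)$ for some block $B$ with $\mm_B\subset\qq$ and $\delta(B)>0$. By hypothesis, $\gamma(B)\leq3-r\leq1$, so $\delta(B)=|B|-2$. Lemma~\ref{lm:koszul} gives $\dim R_\qq\geq|B|-\gamma(B)+1$. Hence the depth is at least $3-\gamma(B)\geq r$.
\end{proof}

\begin{Corollary}\label{cor:second}
For every graph $G$, the following are equivalent:
\begin{itemize}
\item[\emph{(a)}] $J_G^{(2)}$ is Cohen-Macaulay;
\item[\emph{(b)}] $S/J_G^{(2)}$ satisfies $(S_4)$;
\item[\emph{(c)}] $G$ is a claw-free block graph whose large blocks consist of cut vertices;
\item[\emph{(d)}] $G$ is the line graph of a forest in which no leaf is adjacent to a vertex of degree at least $3$.
\end{itemize}
\end{Corollary}

\begin{proof}
For every $r\geq4$, the condition of Theorem~\ref{thm:second} is (c). This proves the equivalence of (a), (b) and (c). In the line graph of a forest, a large block consists of the edges $\{u,v\}$ at a vertex $u$ of degree at least $3$. Such an edge is a cut vertex of the line graph if and only if $v$ is not a leaf.
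\end{proof}

For example, $J_G^{(2)}$ is Cohen-Macaulay when $G$ is a complete graph with a pendant edge at every vertex. The case of the triangle is the computer calculation of \cite{ERT}. For a chain of cliques, Theorem~\ref{thm:depth} gives $\depth S/J_G^{(2)}=n+3-\max_B|B|$, in agreement with \cite[Theorem 2.1]{ERT}.

\section{Ordinary powers and higher symbolic powers}
\label{S:Powers}

All the remaining powers obey a single rule.

\begin{Theorem}\label{thm:main}
Let $G$ be a graph and $r\geq2$. Let $I=J_G^k$ with $k\geq2$, or $I=J_G^{(k)}$ with $k\geq3$. Then $S/I$ satisfies $(S_r)$ if and only if $G$ is a claw-free block graph and every large block $B$ has $\gamma(B)\leq3-r$. Explicitly:
\begin{itemize}
\item[\emph{(a)}] $(S_2)$ holds if and only if each component of $G$ is a chain of cliques in which only the first and the last clique may be large;
\item[\emph{(b)}] $(S_3)$ holds if and only if each component is a path or a complete graph;
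\item[\emph{(c)}] for $r\geq4$, $(S_r)$ holds if and only if each component is a path.
\end{itemize}
\end{Theorem}

For the sufficiency we need a local estimate. Its proof follows the method of \cite[Lemmas 2.4 and 2.5]{ERT}, in which the cliques are separated from each other.

\begin{Lemma}\label{lm:lower}
Let $G$ be a claw-free block graph with $\gamma(B)\leq1$ for all large blocks $B$. Let $k\geq1$, let $\qq\supset J_G$ be a prime, and let $\mathcal B$ be the set of large blocks $B$ with $\mm_B\subset\qq$. If $\mathcal B=\emptyset$, then $(S/J_G^k)_\qq$ is Cohen-Macaulay. In general,
\[
\depth(S/J_G^k)_\qq\geq\sum_{B\in\mathcal B}(3-\gamma(B)).
\]
\end{Lemma}

\begin{proof}
Every block has at most two cut vertices, so each component of $G$ is a chain of cliques. Large blocks occur only at the ends of a chain. Let $\widetilde G$ be the disjoint union of the blocks and the isolated vertices of $G$, and let $\widetilde J\subset\widetilde S$ be its binomial edge ideal. Identifying the two copies of each cut vertex defines a surjection $\pi\colon\widetilde S\to S$ with $\pi(\widetilde J^k)=J_G^k$. Its kernel is generated by $2g$ linear forms, where $g$ is the number of cut vertices.

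Apply \eqref{eq:closed} to $G$ and to $\widetilde G$. At a cut vertex $v$, the initial monomials of the block on the left do not involve $x_v$, and those of the block on the right do not involve $y_v$. So the initial ideals of $J_G^k$ and $\widetilde J^k$ have the same generators, up to the names of the variables. Hence the Hilbert series of $S/J_G^k$ is $(1-\lambda)^{2g}$ times that of $\widetilde S/\widetilde J^k$. By \cite[Corollary 3.2]{St}, this equality implies that the $2g$ linear forms are a regular sequence on $\widetilde S/\widetilde J^k$. Put $\widetilde\qq=\pi^{-1}(\qq)$. The Auslander-Buchsbaum formula gives
\[
\dim R_\qq-\depth(S/J_G^k)_\qq=\operatorname{pd}(\widetilde S/\widetilde J^k)_{\widetilde\qq}-\sum_B(|B|-1).
\]

The ideal $\widetilde J$ is the sum of the ideals $J_B$ in disjoint sets of variables. Hence $\widetilde S/\widetilde J^k$ has a finite filtration whose factors are tensor products over $K$ of modules $J_B^{i}/J_B^{i+1}$, one for each block, and of the polynomial ring of the isolated vertices; see \cite{HTT}. Consider the projective dimension of $J_B^i/J_B^{i+1}$ at $\widetilde\qq\cap S_B$. If $B\notin\mathcal B$, then $J_B$ is a complete intersection there, and the projective dimension is $|B|-1$. If $B\in\mathcal B$, it is at most $2|B|-3$, since \eqref{eq:Huneke} and the Depth Lemma give $\depth J_B^i/J_B^{i+1}\geq3$. Tensoring the local resolutions, we obtain
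\begin{equation}\label{eq:defect}
\dim R_\qq-\depth(S/J_G^k)_\qq\leq\sum_{B\in\mathcal B}(|B|-2).
\end{equation}
This proves the first assertion.

Let $U$ be the union of the blocks in $\mathcal B$. Since $\mm_U\subset\qq$, Theorem~\ref{thm:EHH} for $G$ and $G-U$ gives $\dim R_\qq\geq|U|+c-c(U)$. We evaluate the right side on each component of $G$. A component with no block in $\mathcal B$ contributes $0$, and a component with exactly one such block $B$ contributes $|B|+1-\gamma(B)$. Suppose that a component has two such blocks $B$ and $B'$. They are its end blocks, and $\gamma(B)=\gamma(B')=1$. If they are disjoint, the rest of the component is connected or empty. If they meet, the rest is empty. In both cases the contribution is at least $|B|+|B'|$. Thus
\[
\dim R_\qq\geq\sum_{B\in\mathcal B}(|B|+1-\gamma(B)),
\]
and \eqref{eq:defect} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
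Suppose that $G$ satisfies the stated condition. Its components are chains of cliques, so $I=J_G^k$ by \eqref{eq:closed}. By Lemma~\ref{lm:lower}, every localization of $S/I$ is Cohen-Macaulay or has depth at least $r$.

Conversely, assume that $S/I$ satisfies $(S_r)$. Then $I$ has no embedded primes, so $I=J_G^{(k)}$. In particular, $J_G^2=J_G^{(2)}$ if $k=2$. By Theorem~\ref{thm:obstruction}, $G$ is a claw-free block graph, and every large block $B$ has $\gamma(B)<|B|$, that is, $\delta(B)>0$. For such a block we claim that
\[
\depth(S/I)_{\qq_B}\leq\max\{3-\gamma(B),1\}<\dim R_{\qq_B}.
\]
The second inequality follows from \eqref{eq:qB}. If $G$ has a non-isolated vertex $v\notin B$, then $x_v\notin\qq_B$, and the first inequality follows from \eqref{eq:qB} and Corollary~\ref{cor:monotone}. Otherwise $\gamma(B)=0$, $J_G=J_BS$ and $\qq_B=\mm_B$. Then the depth is $3$, by \eqref{eq:closed} and by \eqref{eq:Huneke} over the field of rational functions in the other variables. This proves the claim. Now $(S_r)$ forces $\max\{3-\gamma(B),1\}\geq r$, that is, $\gamma(B)\leq3-r$.

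Statements (a), (b) and (c) spell out this condition for $r=2$, $r=3$ and $r\geq4$.
\end{proof}

A ring is Cohen-Macaulay exactly when it satisfies $(S_r)$ for all $r$. We therefore obtain the solution of the problem from the introduction of \cite{ERT}.

\begin{Corollary}\label{cor:main}
For every graph $G$, the following are equivalent:
\begin{itemize}
\item[\emph{(a)}] $G$ is a disjoint union of paths;
\item[\emph{(b)}] $J_G^k$ is Cohen-Macaulay for some, or equivalently for every, $k\geq2$;
\item[\emph{(c)}] $J_G^{(k)}$ is Cohen-Macaulay for some, or equivalently for every, $k\geq3$;
\item[\emph{(d)}] $S/J_G^k$ satisfies $(S_4)$ for some $k\geq2$;
\item[\emph{(e)}] $S/J_G^{(k)}$ satisfies $(S_4)$ for some $k\geq3$.
\end{itemize}
\end{Corollary}

By Corollary~\ref{cor:second}, the bound $k\geq3$ cannot be lowered. Complete graphs show that $(S_4)$ cannot be replaced by $(S_3)$.

\section{Open Problems}
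\label{S:Open}

Theorem~\ref{thm:depth} concerns only the exponent $2$. For chains of cliques, the whole depth function is given by \cite[Theorem 2.1]{ERT}. A common extension has to account for the drop in depth found in Theorem~\ref{thm:obstruction}(b).

\begin{Problem}
Compute $\depth S/J_G^{(k)}$ for all claw-free block graphs $G$ and all $k\geq3$.
\end{Problem}

The one Serre condition which we have not treated is $(S_1)$. For $S/J_G^k$ it amounts to the equality $J_G^k=J_G^{(k)}$. The absence of an induced net does not guarantee this equality \cite{NS}. For claw-free block graphs, \cite[Theorem 4.1]{ERT} shows that it holds for all $k$ exactly when the components are chains of cliques, or equivalently, when they have Hamiltonian paths.

\begin{Question}
Assume that $G$ is connected and $J_G$ is Cohen-Macaulay. Is it true that $J_G^k=J_G^{(k)}$ for all $k$ if and only if $G$ has a Hamiltonian path?
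\end{Question}

\end{document}
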